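\documentclass[10pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsthm,amsmath,amssymb,enumerate,hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}

\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem*{MainEstimates}{Main Energy Estimates}
\newtheorem*{Existence}{Existence of Large Alfv\'en Waves}
\newtheorem*{RigidityOne}{The Rigidity Theorem 1}
\newtheorem*{RigidityTwo}{The Rigidity Theorem 2}
\newtheorem*{Failure}{Failure of Rigidity}
\newtheorem*{Remark}{Remark}

\newcommand{\D}{\partial}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\jp}[1]{\langle #1\rangle}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\title[Rigidity for large Alfv\'en waves]{Rigidity from infinity for large Alfv\'en waves and the sharp decay threshold}
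\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Li and Yu showed that small, localized Alfv\'en waves in ideal incompressible MHD are zero as soon as two of their scattering fields are zero. We prove rigidity for waves of arbitrary energy. Smallness in a weighted Sobolev space is replaced by an explicit bound on the amplitude, the vorticity may grow polynomially, and the data need only be square integrable after multiplication by $\jp{x_3}^{\omega}$ for some $\omega>\frac12$. This exponent is sharp: for $\omega=\frac12$ there are arbitrarily small, smooth, nonzero solutions whose four scattering fields all vanish. We also construct global solutions near large traveling Alfv\'en waves, and show that they depend in a Lipschitz way on their scattering fields.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

In a perfectly conducting fluid, the tension of the magnetic field lines carries disturbances along the field. These are the waves predicted by Alfv\'en \cite{Alfven}. We study them in the ideal incompressible magnetohydrodynamic (MHD) system on $\R^3$,
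\[
\D_tv+v\cdot\nabla v=-\nabla p+b\cdot\nabla b,\qquad \D_tb+v\cdot\nabla b=b\cdot\nabla v,\qquad \dv v=\dv b=0,
\]
with velocity $v$, magnetic field $b$, total pressure $p$ and background field $B_0=(0,0,1)$. Set
\[
z_\pm=v\pm(b-B_0),\qquad L_\pm=\D_t\pm\D_3,\qquad u_\pm=x_3\mp t .
\]
In the Els\"asser variables $z_\pm$ the system becomes
\begin{equation}\label{MHD}
\begin{cases}
L_-z_++z_-\cdot\nabla z_++\nabla p=0,\\
L_+z_-+z_+\cdot\nabla z_-+\nabla p=0,\\
\dv z_+=\dv z_-=0,
\end{cases}
\end{equation}
where $p=\cR(z_-\otimes z_+)$ and $\cR F=(-\Delta)^{-1}\D_i\D_jF^{ij}$. Write $x=(x_h,x_3)$. The \emph{profiles} of the two waves are
\[
f_\pm(t,x)=z_\pm(t,x_h,x_3\mp t).
\]
Their limits $f_\pm(+\infty)$ and $f_\pm(-\infty)$ are the future and past \emph{scattering fields}, which describe what a distant observer receives. The rigidity problem asks whether a nonzero wave can have zero scattering fields.

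\medskip

We first recall what is known. Global solutions near $B_0$ were constructed by Bardos, Sulem and Sulem \cite{BSS}, and then, with small dissipation allowed, by He, Xu and Yu \cite{HXY}, Cai and Lei \cite{CL}, and Wei and Zhang \cite{WZ1,WZ2}. The rigidity problem was posed and solved for small data by Li and Yu \cite{LY}. They assume that at least six derivatives of the data, multiplied by $(1+x_3^2)^{\omega/2}$ with $\omega>1$, are small in $L^2$. They prove that the solution vanishes if $f_+(+\infty)=f_-(+\infty)=0$, or if $f_+(-\infty)=f_-(+\infty)=0$.

M.~Li then treated thin domains \cite{Li2}, and showed in \cite{Li3} that near the zero solution a scattering field of each family determines the data. In \cite{HXY,Li3} the scattering fields are taken along the curved characteristics, whereas we keep the straight lines of \cite{LY}. Duan and Li \cite{DL} obtained rates of convergence for small data. Z.~Li \cite{ZLi} reports a further theorem of M.~Li, that one vanishing scattering field forces the corresponding family to vanish. We have not seen that work, and we claim no novelty for this one-family formulation. We know of no earlier rigidity theorem for large waves, and of no earlier result showing how much decay is necessary.

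\medskip

A simple case shows what is at stake. If $z_+=0$, then $p=0$ and $z_-=f_-(x_h,x_3-t)$ is a traveling wave of any size, which is equal to its own scattering field. In general $\|f_\pm(t)\|_{L^2}$ is still conserved, so rigidity holds if the profiles lose no energy in the limit. Energy can be lost in three ways. The two waves may bind to each other and never separate. Each may push the other off to infinity. Finally, the energy may pass to infinitely small scales. The three hypotheses of our first rigidity theorem, on amplitude, decay and growth, exclude these in turn. We shall see that the first two really occur.

\medskip

We now fix the notation. Let $\jp{s}=(1+s^2)^{1/2}$, let $\|\cdot\|_r$ be the $L^r$ norm, and put
\[
\|g\|_{L^2_\omega}=\|\jp{x_3}^\omega g\|_2,\qquad \|g\|_{H^k_\omega}=\sum_{|\alpha|\le k}\|\D^\alpha g\|_{L^2_\omega}.
\]
We also use $L^2_\omega$ for functions of one variable. A \emph{solution} on a time interval $I$ is a distributional solution of \eqref{MHD} in the class
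\begin{equation}\label{class}
C(I;L^2)\cap L^\infty_{\rm loc}(I;H^1\cap L^\infty).
\end{equation}
It is \emph{classical} if it lies in $C(I;H^3)$. We use the standard local theory \cite{Schmidt,CMZ}: divergence free data in $H^k$, $k\ge3$, generate a maximal solution in $C(I;H^k)$, which is unique in $L^\infty_{\rm loc}(I;H^3)$ and continues as long as its $H^3$ norm stays bounded.

Scattering fields are understood as weak limits in $L^2$. Since the profiles are bounded in $L^2$, the pointwise limits used in \cite{LY} are also weak limits whenever they exist.

The basis of the paper is an estimate which says that the two waves separate. It involves no derivatives and no bound on the energy.

\begin{MainEstimates}
Let $\omega\in(\frac12,\frac32)$. Let $(z_+,z_-)$ be a solution on $[T,\infty)$ with $z_\pm(T)\in L^2_\omega$ and
\begin{equation}\label{amp}
\limsup_{t\to+\infty}\|z_+(t)\|_\infty+\limsup_{t\to+\infty}\|z_-(t)\|_\infty<\frac23 .
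\end{equation}
Then
\begin{equation}\label{main}
\int_T^\infty\cI(t)^2dt<\infty,\qquad\text{where}\quad \cI(t)=\int_{\R^3}(1+|t|+|x_3|)^\omega|z_+||z_-|\,dx .
\end{equation}
\end{MainEstimates}

The next theorem supplies large solutions of this kind. Faster decay implies slower decay, so its upper bound on $\omega$ excludes no data.

\begin{Existence}
Let $\omega\in(\frac12,\frac34)$, $0\le m<\frac23$ and $M\ge1$.
\begin{enumerate}[(i)]
\item There are $\varepsilon_0,C>0$, depending only on $\omega,m,M$, such that divergence free data with
\begin{equation}\label{data}
\|z_-(0)\|_{H^3_\omega}\le M,\qquad \|z_-(0)\|_\infty\le m,\qquad \|z_+(0)\|_{H^3_\omega}\le\varepsilon,\qquad 0<\varepsilon\le\varepsilon_0,
\end{equation}
generate a classical solution on $\R$. It satisfies \eqref{amp} in both time directions, and for all $t$,
\[
\|f_-(t)\|_{H^3_\omega}\le C,\qquad \|z_-(t)\|_\infty\le m+C\varepsilon,\qquad \|f_+(t)\|_{H^3_\omega}\le C\varepsilon .
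\]
\item Let $g_\pm$ be divergence free with $\|g_\pm\|_{H^3_\omega}\le M$ and $\|g_\pm\|_\infty\le m$, and let $\nu\in(\frac12,\omega)$. There is a classical solution on some interval $[T,\infty)$ whose profiles are bounded in $H^3_\nu$ and converge to $g_\pm$ in $L^2\cap L^\infty$.
\end{enumerate}
\end{Existence}

We can now state the main results.

\begin{RigidityOne}
Under the hypotheses of the Main Energy Estimates, both future scattering fields exist. If moreover
\begin{equation}\label{growth}
\liminf_{t\to+\infty}\,t^{\frac12-\omega}\|\nabla z_+(t)\|_2<\infty,
\end{equation}
then $f_+(t)\to f_+(+\infty)$ strongly in $L^2$, and $\|f_+(+\infty)\|_2=\|z_+(t)\|_2$ for all $t$. In particular,
\[
f_+(+\infty)=0\quad\Longrightarrow\quad z_+\equiv0 .
\]
The same holds for $z_-$, and for the past scattering fields under the time-reversed hypotheses.
\end{RigidityOne}

The solutions of \cite{LY} satisfy these hypotheses, so both rigidity theorems of that paper are special cases. Our second theorem compares two large solutions, and its hypotheses concern the data alone.

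\begin{RigidityTwo}
Let $\omega,m,M$ be as in the existence theorem, and let $\varepsilon_0$ be small enough. There is $C=C(\omega,m,M)$ with the following property. If $z_\pm$ and $\tilde z_\pm$ are two classical solutions whose data satisfy \eqref{data}, then for all $t_+,t_-\in[-\infty,+\infty]$,
\begin{equation}\label{lip}
\sup_{t\in\R}\sum_{\pm}\|f_\pm(t)-\tilde f_\pm(t)\|_{L^2_\omega}\le C\sum_\pm\|f_\pm(t_\pm)-\tilde f_\pm(t_\pm)\|_{L^2_\omega}.
\end{equation}
Thus one scattering field of each family, future or past, determines the solution.
\end{RigidityTwo}

The last theorem shows that the range $\omega>\frac12$ is optimal and that some bound on the amplitude is needed.

\begin{Failure}\leavevmode
\begin{enumerate}[(i)]
\item There is a nonzero divergence free field $V\in\bigcap_kH^k_{1/2}$ such that, for all small $\varepsilon>0$, the data $z_\pm(0)=\varepsilon V$ generate a smooth solution on $\R$ with $\sup_t\|z_\pm(t)\|_{H^3}\le C\varepsilon$ and
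\[
\lim_{|t|\to\infty}f_+(t,x)=\lim_{|t|\to\infty}f_-(t,x)=0\qquad\text{for every }x\in\R^3 .
\]
\item There is a Lipschitz solution on $\R$, bounded in $H^1$ and with data in $L^2_\omega$ for all $\omega<\frac32$, such that $\|z_+(t)\|_\infty+\|z_-(t)\|_\infty=5$ and all four scattering fields vanish.
\end{enumerate}
\end{Failure}

\begin{Remark}
The data \eqref{data} are not small data in disguise. The scaling of \eqref{MHD} preserves the amplitude, and also $\int\|\nabla z_-(0,\cdot,x_3)\|_{L^\infty(\R^2)}dx_3$, which can be arbitrarily large here.
\end{Remark}

\begin{Remark}
We do not claim global existence for all data of amplitude below $\frac23$. We do not know whether \eqref{growth} can be dropped, nor the best constant in \eqref{amp}, which lies in $[\frac23,5]$.
\end{Remark}

The main observation is that, even with the pressure, the energy of $z_\pm$ travels along $B_0$ with a velocity within $3\|z_\mp\|_\infty$ of $\mp1$. The error in this statement is controlled by a weighted $L^1$ norm of $z_-\otimes z_+$ and is negligible at large scales. Condition \eqref{amp} says that the two ranges of velocities are disjoint.

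Several of our tools come from elsewhere. The ghost weight is due to Alinhac \cite{Alinhac} and was brought to MHD in \cite{CL}. Weights moving at an intermediate speed are familiar from the work of Martel and Merle on KdV \cite{MM}. The flux norms and the weighted div-curl argument follow \cite{HXY,LY}. Lemma \ref{lem:env} is a variant of the local energy inequality of Wei and Zhang \cite{WZ2}. The mollification in Section \ref{sec:R1} is in the spirit of \cite{CET}. The stability of large traveling waves has been studied for one-dimensional wave systems by Cha and Shao \cite{CS}. Part (ii) of the last theorem is Hill's vortex \cite{Hill}, read through the classical analogy between steady Euler flows and magnetic equilibria \cite{Moffatt}.

\medskip

Section \ref{sec:energy} proves the Main Energy Estimates and the existence theorem. Section \ref{sec:rigid} constructs the scattering fields and proves the two rigidity theorems. Section \ref{sec:fail} contains the counterexamples.

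\section{The energy estimates for large Alfv\'en waves}\label{sec:energy}

The system \eqref{MHD} is invariant under translations and under
\begin{equation}\label{sym}
z_\pm\mapsto z_\pm(-t,-x),\qquad z_\pm\mapsto Jz_\mp(t,Jx),\qquad z_\pm\mapsto z_\pm(Rt,Rx),
\end{equation}
where $J=\operatorname{diag}(1,1,-1)$ and $R>0$. It is therefore enough to prove each estimate for $z_+$ and forward in time. All weights depend only on $t$ and $x_3$, and a prime on a weight denotes $\D_3$. We call $g\ge0$ \emph{tame} if $|g'|\le Cg$. A tame function has comparable values at points a bounded distance apart.

\subsection{Preliminary estimates and the bound on pressure}

The point of the first lemma is that its leading constant is close to $1$.

\begin{Lemma}\label{lem:p}
Let $0\le\kappa<\frac32$ and $\gamma>0$, and suppose that
\begin{equation}\label{weights}
0<\chi\le\Omega,\qquad |\chi'|\le\gamma\chi,\qquad \Omega(x_3)\le(1+|x_3-y_3|)^\kappa\,\Omega(y_3).
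\end{equation}
Then for $0<r\le1/\gamma$ and every matrix field $F\in L^2$,
\[
\|\chi\cR F\|_2\le(1+C\gamma r)\|\chi F\|_2+C_\kappa r^{-\frac32}(1+r)^\kappa\|\Omega F\|_1 .
\]
\end{Lemma}
\begin{proof}
By approximation we may take $F\in C_c^\infty$. With the Frobenius norm on matrices, Plancherel's theorem gives $\|\cR(\chi F)\|_2\le\|\chi F\|_2$. The operator $\cR$ is a multiple of the trace plus a singular integral with kernel $O(|x|^{-3})$. Hence
\begin{equation}\label{comm}
|\chi\cR F-\cR(\chi F)|(x)\lesssim\int\frac{|\chi(x_3)-\chi(y_3)|}{|x-y|^3}|F(y)|\,dy .
\end{equation}
The numerator is at most $2\gamma|x-y|\chi(y_3)$ for $|x-y|\le r$, and at most $2(1+|x-y|)^\kappa\Omega(y_3)$ everywhere. The lemma follows from Young's inequality, since
\[
\big\||x|^{-2}\big\|_{L^1(|x|\le r)}=4\pi r,\qquad \big\||x|^{-3}(1+|x|)^\kappa\big\|_{L^2(|x|>r)}\le C_\kappa r^{-\frac32}(1+r)^\kappa.\qedhere
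\]
\end{proof}

Next we consider, on a compact time interval $I$, divergence free fields $z,w$ of the class \eqref{class} with
\begin{equation}\label{lin}
L_-w+z\cdot\nabla w+\nabla q=G,\qquad q=\cR(z\otimes w).
\end{equation}
For a weight $\sigma$ we define the nonlinear energy flux
\[
\Phi[\sigma]=\int_{\R^3}\sigma\big(z^3|w|^2+2qw^3\big)dx .
\]

\begin{Lemma}\label{lem:en}
Let $0\le\omega<\frac32$.
\begin{enumerate}[(i)]
\item If $w\in L^\infty(I;L^2_\omega)$, $G\in L^1(I;L^2_\omega)$ and $|\lambda|+|\D_t\lambda|+|\lambda'|\lesssim\jp{x_3}^{2\omega}$, then
\begin{equation}\label{id}
\frac d{dt}\int\lambda|w|^2=\int(L_-\lambda)|w|^2+\Phi[\lambda']+2\int\lambda\, w\cdot G .
\end{equation}
\item If $G=0$, then $\|w(t)\|_2$ is constant. If also $w(t_0)\in L^2_\omega$ for one $t_0\in I$, then $w\in L^\infty(I;L^2_\omega)$.
\item If $|z|\le m\le1$, $0<\eta<1$, and $\chi,\Omega$ satisfy \eqref{weights}, then
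\begin{equation}\label{speed}
|\Phi[\chi^2]|\le(3m+\eta)\|\chi w\|_2^2+C_{\eta,\kappa}\big(\gamma^3+\gamma^{3-2\kappa}\big)\|\Omega\, z\otimes w\|_1^2 .
\end{equation}
\end{enumerate}
\end{Lemma}
\begin{proof}
Each term of \eqref{lin} lies in $L^1(I;L^2)$, and $q\in L^\infty(I;H^1)$. For bounded Lipschitz $\lambda$, we obtain \eqref{id} on multiplying by $2\lambda w$ and integrating by parts. Let $\chi_n=\min(\jp{x_3},n)^\omega$. Lemma \ref{lem:p} with $\chi=\Omega=\chi_n$ gives, uniformly in $n$,
\[
\|\chi_nq\|_2\lesssim(\|z\|_\infty+\|z\|_2)\|\chi_nw\|_2 .
\]
In case (i) it follows that $q\in L^\infty(I;L^2_\omega)$, and the general $\lambda$ is reached by a cut-off. For (ii), take $\lambda=1$, then take $\lambda=\chi_n^2$ and use Gronwall's inequality. For (iii), start from
\[
|\Phi[\chi^2]|\le m\|\chi w\|_2^2+2\|\chi q\|_2\|\chi w\|_2 .
\]
Apply Lemma \ref{lem:p} with $r=c\eta/\gamma$, where $c$ is so small that $C\gamma r\le\eta/4$. Then apply $2ab\le\frac\eta2a^2+\frac2\eta b^2$ to the term containing $\Omega$.
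\end{proof}

\subsection{The lowest order energy estimates}

We prove the Main Energy Estimates. By Lemma \ref{lem:en}(ii), $z_\pm$ is locally bounded in $L^2_\omega$, so $\cI$ is locally bounded. After a time translation we may therefore assume that $T=0$ and
\[
m_++m_-<\tfrac23,\qquad m_\pm=\sup_{t\ge0}\|z_\pm(t)\|_\infty .
\]
The scaling in \eqref{sym} with $R\ge1$ preserves $m_\pm$ and the validity of \eqref{main}. It multiplies $\|z_\pm(0)\|_{L^2_\omega}$ by at most $R^{-3/2}$. So we may also assume that $\|z_\pm(0)\|_{L^2_\omega}\le\varepsilon$, with $\varepsilon\in(0,1)$ as small as we wish. The constants below depend only on $\omega$ and $m_\pm$.

Since $\omega>\frac12$, we can fix $\theta\in(\frac12,1)$ and $\nu$ with
\begin{equation}\label{exps}
1<2\nu<\theta\big(\omega+\tfrac12\big).
\end{equation}
Then $\nu<\min(1,\omega)$ and $2\nu-1<\theta\omega$. We also fix $\eta\in(0,1)$ so small that the speeds $c_\pm=1-3m_\mp-\eta$ satisfy $c_++c_->0$. Then $|c_\pm|<1$. Put
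\begin{equation}\label{Q}
y_\pm=\pm x_3+c_\pm t,\qquad \Lambda(y)=(y+\jp{y})^{2\omega},\qquad Q(s)=1+\int_{-\infty}^s\jp{s'}^{-2\nu}ds',
\end{equation}
and define
\[
W_\pm(t)=\int\Lambda(y_\pm)\jp{u_\pm}^{-2\nu}|z_\pm|^2,\qquad E_\pm(t)=\int\jp{u_\mp}^{2\nu}|z_\pm|^2,\qquad X(t)=\int_0^t\cI^2 .
\]
The larger of $y_+$ and $y_-$ is at least $\frac12(c_++c_-)t$ and at least $|x_3|-t$. Hence $\Lambda(y_+)+\Lambda(y_-)\gtrsim(1+t+|x_3|)^{2\omega}$, and the Cauchy--Schwarz inequality gives
\begin{equation}\label{IWE}
\cI^2\lesssim W_+E_-+W_-E_+ .
\end{equation}

\medskip\noindent\textbf{Step 1: The bound on $W_\pm$.}
Take $w=z_+$, $z=z_-$ and $\lambda=\Lambda(y_+)Q(u_+)$ in \eqref{id}. With $\chi_1^2=\Lambda'(y_+)Q(u_+)$ and $\chi_2^2=\Lambda(y_+)\jp{u_+}^{-2\nu}$, we have
\[
\lambda'=\chi_1^2+\chi_2^2,\qquad L_-\lambda=-(3m_-+\eta)\chi_1^2-2\chi_2^2 .
\]
Since $\Lambda'(y)=2\omega\Lambda(y)/\jp{y}$, both $\chi_1$ and $\chi_2$ satisfy \eqref{weights} with a fixed $\gamma$, with $\kappa=\omega$ and with $\Omega=C(1+t+|x_3|)^\omega$. We apply \eqref{speed} to each. The terms in $\chi_1$ cancel, and we are left with
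\[
\frac d{dt}\int\lambda|z_+|^2+(1+c_+)W_+\lesssim\cI^2 .
\]
Integrating in time, and using the symmetry between the two families, we get
\begin{equation}\label{W}
\int_0^tW_\pm\lesssim\varepsilon^2+X(t).
\end{equation}

\medskip\noindent\textbf{Step 2: The bound on $E_\pm$.}
By \eqref{id}, $\frac d{dt}E_+=\Phi[\sigma]$ with $\sigma=\D_3\jp{u_-}^{2\nu}$. Here $|\sigma|\lesssim(1+t+|x_3|)^{2\nu-1}$ and $|\sigma'|\lesssim1$. Let $F=z_-\otimes z_+$. By \eqref{comm}, $|\sigma p-\cR(\sigma F)|\lesssim|x|^{-2}*|F|$. Since $\cR$ is bounded on $L^{1/\theta}$,
\[
|\Phi[\sigma]|\lesssim\|\sigma F\|_{\frac1\theta}\|z_+\|_{\frac1{1-\theta}}+\|F\|_1\big\||x|^{-2}*|z_+|\big\|_\infty\lesssim\|\sigma F\|_{\frac1\theta}+\|F\|_1 .
\]
The second inequality uses $\|z_+\|_2\le1$ and $\|z_+\|_\infty\le1$. As $|F|\le1$ and $2\nu-1<\theta\omega$, we have
\[
\|\sigma F\|_{\frac1\theta}\le\Big(\int|\sigma|^{\frac1\theta}|F|\Big)^\theta\lesssim(1+t)^{2\nu-1-\theta\omega}\,\cI^\theta,\qquad \|F\|_1\le(1+t)^{-\omega}\cI .
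\]
The second inequality of \eqref{exps} says exactly that $(1+t)^{2\nu-1-\theta\omega}\in L^{2/(2-\theta)}(0,\infty)$. H\"older's inequality in time now yields
\begin{equation}\label{E}
E_\pm(t)\lesssim\varepsilon^2+X(t)^{\frac\theta2}+X(t)^{\frac12}.
\end{equation}

\medskip\noindent\textbf{Step 3: Conclusion.}
By \eqref{IWE}, \eqref{W} and \eqref{E},
\[
X\le C\big(\varepsilon^2+X\big)\big(\varepsilon^2+X^{\frac\theta2}+X^{\frac12}\big).
\]
For small $\varepsilon$, the bound $X\le\varepsilon^2$ thus implies $X\le C\varepsilon^{2+\theta}\le\frac12\varepsilon^2$. Since $X$ is continuous and $X(0)=0$, we have $X\le\varepsilon^2$ for all time. This proves \eqref{main}. \qed

\subsection{The envelopes of the two waves}

In the rest of this section $\frac12<\nu\le\omega<\frac34$. Let
\[
S_s=\{|x_3-s|<1\},\qquad S_s^*=\{|x_3-s|<2\},\qquad K(s)=\jp{s}^{-2}.
\]
We have $|K'|\le K$ and $K*K\lesssim K$. Convolution with $K$ is bounded on $L^1$, and on $L^2_\omega$ because $\jp{s}^\omega K\in L^1$. For a function $g$ on $\R^3$ we claim that
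\begin{equation}\label{slab}
\begin{split}
\|g\|_{L^2(S_s^*)}+\|\nabla^2\Delta^{-1}g\|_{L^2(S_s^*)}&\lesssim\int K(s-s')\|g\|_{L^1\cap L^2(S_{s'})}ds',\\
\|g\|_{L^\infty(S_s^*)}+\|\nabla\Delta^{-1}g\|_{L^\infty(S_s^*)}&\lesssim\int K(s-s')\|g\|_{L^1\cap L^\infty(S_{s'})}ds'.
\end{split}
\end{equation}
Indeed, write $g=\frac12\int\mathbf 1_{S_{s'}}g\,ds'$. For $|s-s'|\le6$, use the boundedness of $\nabla^2\Delta^{-1}$ on $L^2$ and of $\nabla\Delta^{-1}$ from $L^1\cap L^\infty$ to $L^\infty$. For $d=|s-s'|>6$, use Minkowski's inequality: on a slab of width $4$ at distance about $d$ from the origin, the $L^2$ norm of $|x|^{-3}$ and the supremum of $|x|^{-2}$ are both $O(d^{-2})$.

For a classical solution on an interval $I$, we measure the local size of the waves in one of two ways:
\begin{align}
\rho_\pm(t,s)&=\|z_\pm(t)\|_{H^3(S_s)},\label{rhoa}\\
\rho_\pm(t,s)&=\|\nabla z_\pm(t)\|_{H^2(S_s)}+\|z_\pm^3(t)\|_{L^\infty(S_s)}.\label{rhob}
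\end{align}
The second choice omits the undifferentiated horizontal components, and we shall apply it only in Section \ref{sec:fail}. For $t_0\in I$ we put
\[
a_\pm(s)=\rho_\pm(t_0,s\mp t_0),\qquad A_\pm=K*\sup_{t\in I}\rho_\pm(t,\cdot\mp t),\qquad N_\pm(s)=\int_I(\rho_+\rho_-)(t,s\mp t)\,dt .
\]
We call $A_\pm$ the \emph{envelopes}. They satisfy $|A_\pm'|\le A_\pm$. The decomposition of $g$ used above shows that $\rho_\pm\lesssim K*\rho_\pm$, and so
\begin{equation}\label{env}
\rho_\pm(t,x_3)\lesssim A_\pm(u_\mp),\qquad N_\pm(s)\lesssim A_\pm(s)\int_IA_\mp(s\mp2t)\,dt\le A_\pm(s)\|A_\mp\|_1 .
\end{equation}
With the choice \eqref{rhoa}, we also have $\|a_\pm\|_{L^2_\omega}\simeq\|f_\pm(t_0)\|_{H^3_\omega}$ and $\|f_\pm(t)\|_{H^3_\omega}\lesssim\|A_\pm\|_{L^2_\omega}$.

\begin{Lemma}\label{lem:env}
For either choice of $\rho_\pm$, and with absolute constants,
\begin{gather}
|\nabla p(t,x)|\lesssim K*(\rho_+\rho_-)(t,x_3),\label{gradp}\\
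A_\pm\lesssim K*(a_\pm+N_\pm),\qquad \sup_{t\in I}\|z_\pm(t)\|_\infty\le\|z_\pm(t_0)\|_\infty+C\|N_\pm\|_1 .\label{A}
\end{gather}
Let $Y$ be $L^1$ or $L^2_\omega$. If $I$ is compact and $a_\pm\in Y$, then $\|A_\pm\|_Y$ is finite and depends continuously on the endpoints of $I$.
\end{Lemma}
\begin{proof}
The embeddings $H^2(S_s)\subset L^\infty$ and $H^1(S_s)\subset L^4$ give
\begin{equation}\label{prod}
\big\||\nabla z_-||\nabla z_+|\big\|_{L^\infty(S_s)}+\sum_{k+l\le2}\big\||\nabla^{k+1}z_-||\nabla^{l+1}z_+|\big\|_{L^1\cap L^2(S_s)}\lesssim\rho_+\rho_- .
\end{equation}
Since $-\Delta p=\D_iz_-^j\D_jz_+^i$, \eqref{gradp} follows from \eqref{slab}.

Let $D=L_-+z_-\cdot\nabla$. Its flow is Lipschitz and preserves volume, so $\|g(t)\|_r\le\|g(t_0)\|_r+\int_I\|Dg\|_r\,dt$. With $g=z_+$ and $r=\infty$, this gives the second part of \eqref{A}.

Fix an even $\zeta\in C_c^\infty(-2,2)$ equal to $1$ on $[-1,1]$, and let $\zeta_s=\zeta(u_--s)$. Then
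\[
D(\zeta_s\D^\alpha z_+)=\zeta_s'\,z_-^3\,\D^\alpha z_+-\zeta_s[\D^\alpha,z_-\cdot\nabla]z_+-\zeta_s\D^\alpha\nabla p .
\]
For $1\le|\alpha|\le3$, \eqref{slab} and \eqref{prod} bound the right side in $L^2$ by $CK*(\rho_+\rho_-)(t,s-t)$. For $\alpha=0$, they give the same bound for its third component in $L^\infty$. For $\alpha=0$ and the choice \eqref{rhoa}, the bound also holds in $L^2$, because $\nabla p=-\nabla\Delta^{-1}\dv(z_-\cdot\nabla z_+)$ and $\|z_-\cdot\nabla z_+\|_{L^1\cap L^2(S_s)}\lesssim\rho_+\rho_-$. For either choice we conclude that
\[
\rho_+(t,s-t)\lesssim K*(a_++N_+)(s).
\]
As $K*K\lesssim K$, this proves the first part of \eqref{A}.

If $I$ is compact, then $\rho_\pm$ and $A_\pm$ are bounded. The envelope $A_+^\tau$ for the interval $I\cap[t_0-\tau,t_0+\tau]$ then satisfies
\[
A_+^\tau\le CK*a_++C\int_0^\tau K*A_+^{\tau'}d\tau',
\]
where $C$ now depends on the solution. Iteration gives $A_+^\tau\le C\sum_{n\ge0}\frac{(C\tau)^n}{n!}K^{*(n+1)}*a_+$, which lies in $Y$. Continuity in the endpoints follows from the continuity of $\rho_+$ and dominated convergence.
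\end{proof}

For small data, \eqref{env} and \eqref{A} close a bootstrap argument. If $z_-$ is large, we need a better bound on $N_+$, which the next two subsections provide.

\subsection{The passage through a large wave}

For a field $w$ on a compact interval $I$, we combine energy and flux in the norms
\[
\|w\|_\pm^2=\sup_{t\in I}\|\jp{u_\mp}^\omega w\|_2^2+\sup_{s\in\R}\int_I\int_{|u_\pm-s|<1}\jp{u_\mp}^{2\omega}|w|^2\,dx\,dt .
\]
If $g$ is tame, then $g(u_\pm)\lesssim\int_{|u_\pm-s|<1}g(s)\,ds$. Hence, for every $\varphi$,
\begin{equation}\label{flux}
\int_I\int g(u_\pm)|\varphi|^2\lesssim\|g\|_1\sup_s\int_I\int_{|u_\pm-s|<1}|\varphi|^2 .
\end{equation}

\begin{Proposition}\label{prop:lin}
Let $w\in L^\infty(I;L^2_\omega)$ solve \eqref{lin}. Suppose that
\[
|z|\le m<\tfrac23,\qquad \|z(t,\cdot,x_3)\|_{L^2\cap L^\infty(\R^2)}\le A(u_+),\qquad |A'|\le A,\qquad \|A\|_{L^2_\nu}\le M .
\]
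Then for every $t_0\in I$, with $C$ depending only on $\nu,\omega,m,M$,
\[
\|w\|_+\le C\|(\jp{u_-}^\omega w)(t_0)\|_2+C\|\jp{u_+}^\nu\jp{u_-}^\omega G\|_{L^2(I\times\R^3)} .
\]
\end{Proposition}
\begin{proof}
By the first symmetry in \eqref{sym} we may assume that $t_0=\min I$. Let $1\le R_1\le R_2$ be two scales to be chosen. Implicit constants will not depend on $R_1$, $R_2$ or $M$. With $Q$ as in \eqref{Q}, set
\[
\mu=\Big\langle\frac{u_-}{R_2}\Big\rangle^{\omega},\qquad h_s=\Big\langle\frac{u_+-s}{R_1}\Big\rangle^{-\nu},\qquad Q_s=Q\Big(\frac{u_+-s}{R_1}\Big),\qquad \mathbf W=\sup_s\int_I\|\mu h_sw\|_2^2\,dt .
\]
Note that $\mathbf W<\infty$. We use \eqref{id} with $\lambda=\mu^2Q_s$, for which
\[
L_-\lambda=-2R_1^{-1}\mu^2h_s^2,\qquad \lambda'=R_1^{-1}\mu^2h_s^2+2\mu\mu'Q_s .
\]

Fix $\eta\in(0,1)$ with $c=2-3m-\eta>0$. The weights $\chi=\mu h_s$ and $\Omega=\mu$ satisfy \eqref{weights} with $\gamma=2/R_1$ and $\kappa=1$. Since $1\le h_0\jp{u_+}^\nu$ and $\|\jp{u_+}^\nu z\|_2\le M$, we have $\|\mu\,z\otimes w\|_1\le M\|\mu h_0w\|_2$. So \eqref{speed} gives
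\[
|\Phi[\mu^2h_s^2]|\le(3m+\eta)\|\mu h_sw\|_2^2+CR_1^{-1}M^2\|\mu h_0w\|_2^2 .
\]

For the other part of $\lambda'$, we use $|\mu'|\le R_2^{-1}$ and Lemma \ref{lem:p} with $\chi=\Omega=\jp{u_+}^\nu$:
\begin{align*}
|\Phi[2\mu\mu'Q_s]|&\lesssim R_2^{-1}\|\mu h_0w\|_2\,\|\jp{u_+}^\nu z\otimes w\|_{L^1\cap L^2}\\
&\lesssim R_2^{-\frac12}\|\mu h_0w\|_2\,\|\jp{u_+}^\nu A(u_+)\mu w\|_2 .
\end{align*}
Here the $L^2$ norm was bounded using $\mu\ge1$. The $L^1$ norm was bounded by the Cauchy--Schwarz inequality, first in $x_h$ and then in $x_3$, using $\int\mu^{-2}dx_3\lesssim R_2$. By \eqref{flux} with $g=\jp{\cdot}^{2\nu}A^2$, the time integral of the last line is $O(MR_2^{-1/2}\mathbf W)$.

The source term contributes $O(\mathbf W^{1/2}\mathbf G)$, where $\mathbf G=\|\jp{u_+}^\nu\mu G\|_{L^2(I\times\R^3)}$. We integrate \eqref{id} and take suprema over $t$ and $s$ to obtain
\[
\sup_I\|\mu w\|_2^2+\frac c{R_1}\mathbf W\lesssim\|(\mu w)(t_0)\|_2^2+\Big(\frac{M^2}{R_1^2}+\frac M{R_2^{1/2}}\Big)\mathbf W+\mathbf W^{\frac12}\mathbf G .
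\]
We choose first $R_1$ and then $R_2$ so large that the middle term is absorbed. The proposition follows, since $R_2^{-1}\jp{u_-}^\omega\le\mu\le\jp{u_-}^\omega$, and $h_s\ge\frac12$ where $|u_+-s|<1$.
\end{proof}

\subsection{The higher order energy bounds}

From here until Section \ref{sec:fail}, $\rho_\pm$ is given by \eqref{rhoa}.

\begin{Proposition}\label{prop:high}
Suppose that a classical solution on a compact interval $I$ satisfies $|z_-|\le m<\frac23$ and $\|A_-\|_{L^2_\nu}\le M$. Then for every $t_0\in I$,
\[
\|N_+\|_{L^2_\omega}\le C(\nu,\omega,m,M)\,\|f_+(t_0)\|_{H^3_\omega}.
\]
\end{Proposition}
\begin{proof}
We may assume that $t_0=\min I$, that $A_-\not\equiv0$, and that $\mathbf E=\|f_+(t_0)\|_{H^3_\omega}$ is finite. By Lemma \ref{lem:env}, all the norms below are then finite. The Sobolev inequality and \eqref{env} show that Proposition \ref{prop:lin} applies with $w=z_+$, $z=z_-$, $G=0$ and $A=CA_-$. Since $\|A_-\|_1\lesssim M$, \eqref{flux} gives
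\begin{equation}\label{low}
\int_I\int A_-(u_+)\jp{u_-}^{2\omega}|z_+|^2\le C_*\mathbf E^2 .
\end{equation}
In this proof $C$ is absolute, while $C_*$ may depend on $\nu,\omega,m,M$ and on a constant $\Gamma\ge1$ to be chosen. Put
\[
\phi^2=\jp{u_-}^{2\omega}\exp\Big(\Gamma\int_{-\infty}^{u_+}A_-\Big),\qquad \psi^2=A_-(u_+)\phi^2 .
\]
The exponential lies in $[1,C_*]$, and $\phi,\psi$ are tame with constant $C_*$. For $D=L_-+z_-\cdot\nabla$ we have $Du_+=-2+z_-^3\le-1$ and $|Du_-|=|z_-^3|\le CA_-(u_+)$. Therefore
\[
D\phi^2\le(C-\Gamma)\psi^2 .
\]

Let $j_+=\curl z_+$. The curl of \eqref{MHD} expresses $Dj_+$ as a bilinear form in $\nabla z_-$ and $\nabla z_+$. Hence
\[
|D\nabla^2j_+|\lesssim|\nabla z_-||\nabla^3z_+|+|\nabla^2z_-||\nabla^2z_+|+|\nabla^3z_-||\nabla z_+| .
\]
Since $|\nabla z_-|\le CA_-(u_+)$, it follows that
\begin{equation}\label{top}
\frac d{dt}\|\phi\nabla^2j_+\|_2^2+\Gamma\|\psi\nabla^2j_+\|_2^2\le C\|\psi\nabla^3z_+\|_2^2+C\underbrace{\int\phi^2|\nabla^3z_+|\big(|\nabla^2z_-||\nabla^2z_+|+|\nabla^3z_-||\nabla z_+|\big)}_{\mathbf K}.
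\end{equation}
On each slab we have $\|\nabla^2z_-\|_{L^4(S_s)}+\|\nabla^3z_-\|_{L^2(S_s)}\le CA_-(s-t)$. For every $\delta>0$, the Gagliardo--Nirenberg inequalities give
\begin{equation}\label{GN}
\|z_+\|_{H^2(S_s)}+\|\nabla^2z_+\|_{L^4(S_s)}+\|\nabla z_+\|_{L^\infty(S_s)}\le\delta\|\nabla^3z_+\|_{L^2(S_s)}+C_\delta\|z_+\|_{L^2(S_s)} .
\end{equation}
We apply H\"older's inequality on $S_s$, integrate in $s$, and take $\delta$ small in terms of $C_*$. The result is
\[
\mathbf K\le\|\psi\nabla^3z_+\|_2^2+C_*\|\psi z_+\|_2^2 .
\]
Next we apply $\|\nabla g\|_2^2=\|\curl g\|_2^2+\|\dv g\|_2^2$ to $g=\psi\D^\alpha z_+$, $|\alpha|=2$, and use \eqref{GN} once more:
\begin{align*}
\|\psi\nabla^3z_+\|_2^2&\le C\|\psi\nabla^2j_+\|_2^2+C_*\|\psi\nabla^2z_+\|_2^2\\
&\le C\|\psi\nabla^2j_+\|_2^2+\tfrac12\|\psi\nabla^3z_+\|_2^2+C_*\|\psi z_+\|_2^2 .
\end{align*}
The coefficients of the top order terms do not depend on $\Gamma$. So for a large absolute $\Gamma$, \eqref{top} becomes
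\[
\frac d{dt}\|\phi\nabla^2j_+\|_2^2+\|\psi\nabla^3z_+\|_2^2\le C_*\|\psi z_+\|_2^2 .
\]
Integrating, and using \eqref{low} and \eqref{GN}, we find
\[
\int_I\int_\R\jp{s}^{2\omega}A_-(s-2t)\,\rho_+(t,s-t)^2\,ds\,dt\le C_*\mathbf E^2 .
\]
This finishes the proof, because \eqref{env} and the Cauchy--Schwarz inequality give
\[
N_+(s)^2\lesssim\|A_-\|_1\int_IA_-(s-2t)\,\rho_+(t,s-t)^2\,dt.\qedhere
\]
\end{proof}

\subsection{The bootstrap arguments}

We now prove the existence theorem. Fix $m'\in(m,\frac23)$.

\medskip\noindent\textbf{Part (i).}
Take $\nu=\omega$ and $t_0=0$. On a compact interval of existence $I\ni0$, assume that
\begin{equation}\label{boot}
\|A_+\|_{L^2_\omega}\le\sqrt\varepsilon .
\end{equation}
For small $\varepsilon$ this holds strictly when $I=\{0\}$. By \eqref{env} and \eqref{A}, $\|A_-\|_{L^2_\omega}\lesssim M+\sqrt\varepsilon\|A_-\|_{L^2_\omega}$, so $\|A_-\|_{L^2_\omega}\lesssim M$. Then $\|N_-\|_1\lesssim M\sqrt\varepsilon$, and \eqref{A} gives $|z_-|\le m'$ if $\varepsilon_0$ is small. Proposition \ref{prop:high} and \eqref{A} now yield
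\begin{equation}\label{global}
\|A_+\|_{L^2_\omega}\le C\varepsilon,\qquad \|A_-\|_{L^2_\omega}\le C,\qquad C=C(\omega,m,M).
\end{equation}
This improves \eqref{boot}. By the continuity in Lemma \ref{lem:env} and the continuation criterion, the solution is global and \eqref{global} holds with $I=\R$. The stated bounds follow from \eqref{env} and \eqref{A}, and they imply \eqref{amp} for small $\varepsilon_0$.

\medskip\noindent\textbf{Part (ii).}
Let $n>T\ge1$, and solve \eqref{MHD} backward from $t_0=n$ with $f_\pm(n)=g_\pm$. On $I=[t_1,n]$, where $t_1\ge T$, assume that
\[
\|A_\pm\|_{L^2_\nu}\le C_1M,\qquad |z_\pm|\le m' .
\]
If $|s|\le T$, then $|s\mp2t|\ge T$ on $I$, so \eqref{env} gives $N_\pm(s)\le CT^{\frac12-\nu}A_\pm(s)$. For $|s|\ge T$ we use Proposition \ref{prop:high} for each family, which gives $\|N_\pm\|_{L^2_\omega}\le C$. Together,
\[
\|N_\pm\|_1\lesssim\|N_\pm\|_{L^2_\nu}\le C\big(T^{\frac12-\nu}+T^{\nu-\omega}\big),
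\]
with $C$ independent of $T$ and $n$. If first $C_1$ and then $T$ are taken large, \eqref{A} improves both assumptions. So these solutions $z^n_\pm$ exist on $[T,n]$, and their profiles are bounded in $H^3_\nu$ uniformly in $n$.

Moreover, $\|\D_tf^n_\pm\|_2\le\|z_\mp^n\cdot\nabla z_\pm^n\|_2\lesssim\int\rho_+\rho_-\,ds$. It follows that
\[
\|f_\pm^n(t)-g_\pm\|_2\lesssim\iint_{s-s'\ge2t}A_+(s)A_-(s')\,ds\,ds'\le Ct^{\frac12-\nu}.
\]
By the Arzel\`a--Ascoli theorem, a subsequence converges in $C_{\rm loc}([T,\infty);L^2_{\rm loc})$. The products $z_-^n\otimes z_+^n$, and hence the pressures, converge weakly in $L^2$. The limit solves \eqref{MHD} and inherits the bounds on the profiles. It is classical by local uniqueness. Its profiles tend to $g_\pm$ in $L^2$, and in $L^\infty$ by interpolation with $H^3$. \qed

\section{The proof of the rigidity theorems}\label{sec:rigid}

\subsection{The construction of the scattering fields}

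Assume the hypotheses of the Main Energy Estimates. By \eqref{main} and the Cauchy--Schwarz inequality,
\begin{equation}\label{beta}
\beta(t):=\int_t^\infty\|z_-\otimes z_+\|_1\,d\tau=o\big(t^{\frac12-\omega}\big)\qquad\text{as }t\to+\infty .
\end{equation}
Let $\varphi\in H^3$ be divergence free, and let $(\cdot,\cdot)$ be the inner product of $L^2$. By \eqref{MHD},
\[
\frac d{dt}(f_+(t),\varphi)=\int(z_-^iz_+^j)(t,x)\,\D_i\varphi^j(x_h,x_3+t)\,dx .
\]
So $(f_+(t),\varphi)$ converges. Such $\varphi$ are dense among the divergence free fields in $L^2$, and $\|f_+(t)\|_2$ is constant. Hence the weak limit $f_+(+\infty)$ exists, and
\begin{equation}\label{weak}
|(f_+(t)-f_+(+\infty),\varphi)|\le\beta(t)\|\nabla\varphi\|_\infty .
\end{equation}
The same argument applies to $f_-$.

\subsection{The rigidity theorem 1}\label{sec:R1}

For fixed $t$, let $\varphi$ be a standard mollification of $f_+(t)$ at scale $r$. Since $z_+$ is bounded,
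\[
\|\nabla\varphi\|_\infty\lesssim r^{-1},\qquad \|f_+(t)-\varphi\|_2\lesssim r\|\nabla z_+(t)\|_2 .
\]
With constants depending on the solution but not on $t$ or $r$, \eqref{weak} gives
\[
|(f_+(t)-f_+(+\infty),f_+(t))|\lesssim r^{-1}\beta(t)+r\|\nabla z_+(t)\|_2 .
\]
We minimize over $r>0$ and let $t\to+\infty$. By the conservation of $\|f_+(t)\|_2$ and the weak convergence,
\[
0\le\|z_+(T)\|_2^2-\|f_+(+\infty)\|_2^2\lesssim\liminf_{t\to+\infty}\big(\beta(t)\|\nabla z_+(t)\|_2\big)^{\frac12}.
\]
The right side is zero by \eqref{growth} and \eqref{beta}. So the two norms agree, and the weak convergence is strong. The remaining cases follow from \eqref{sym}. \qed

\subsection{The rigidity theorem 2}

Here $\nu=\omega$, and constants depend only on $\omega,m,M$. Let $w_\pm=z_\pm-\tilde z_\pm$. Then $w_+$ solves \eqref{lin} with $z=z_-$ and
\[
G=-(1-\nabla\Delta^{-1}\dv)(w_-\cdot\nabla\tilde z_+).
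\]
Let $\tilde A_\pm$ be the envelopes of $\tilde z_\pm$ on $\R$. By \eqref{slab} and \eqref{env}, at each time
\[
\|G\|_{L^2(S_s)}\lesssim K*e(s),\qquad e(s)=\tilde A_+(s+t)\|w_-\|_{L^2(S_s)} .
\]
The weight $P(s)=\jp{s-t}^\omega\jp{s+t}^\omega$ satisfies, uniformly in $t$,
\[
P(s)\lesssim\jp{s-s'}^\omega P(s')+\jp{s-s'}^{2\omega}.
\]
We have $\jp{s}^\omega K\in L^1$, and $\jp{s}^{2\omega}K\in L^2$ because $\omega<\frac34$. Also $\|e\|_1\lesssim\|Pe\|_2$ because $\omega>\frac12$. Young's inequality therefore gives $\|P(K*e)\|_2\lesssim\|Pe\|_2$. On any compact interval $I$, we deduce from \eqref{flux} that
\[
\|\jp{u_+}^\omega\jp{u_-}^\omega G\|^2_{L^2(I\times\R^3)}\lesssim\int_I\int\jp{u_-}^{2\omega}\tilde A_+(u_-)^2\jp{u_+}^{2\omega}|w_-|^2\lesssim\|\tilde A_+\|_{L^2_\omega}^2\|w_-\|_-^2 .
\]

Write $d_\pm(t)=\|f_\pm(t)-\tilde f_\pm(t)\|_{L^2_\omega}$. We apply Proposition \ref{prop:lin} to $w_+$, and its mirror image to $w_-$. By \eqref{global}, for all $t_\pm\in I$,
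\[
\|w_+\|_+\le Cd_+(t_+)+C\varepsilon_0\|w_-\|_-,\qquad \|w_-\|_-\le Cd_-(t_-)+C\|w_+\|_+ .
\]
Both norms are finite, and $C$ is independent of $I$ and $\varepsilon_0$. If $C^2\varepsilon_0\le\frac12$, we obtain \eqref{lip} for finite $t_\pm$.

By the Rigidity Theorem 1, all four profiles converge in $L^2$ in each time direction. They also converge in $L^2_\omega$, since $\|f_\pm(t,\cdot,x_3)\|_{L^2(\R^2)}\lesssim A_\pm(x_3)$ with $A_\pm\in L^2_\omega$, and likewise for $\tilde f_\pm$. Hence we may let each of $t_+$ and $t_-$ tend to either infinity. \qed

\section{The failure of rigidity}\label{sec:fail}

\subsection{The endpoint weight}

We give each wave a long, wide and nearly uniform horizontal tail. Its gradient is integrable along $B_0$, which keeps the solution regular. The tail itself is not integrable, so it carries the opposite wave sideways to infinity.

\medskip\noindent\textbf{Step 1: The data.}
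Define functions of $x_3$ by
\[
\tau=(100^2+x_3^2)^{\frac12},\qquad \ell=\log\log\tau\ge1,\qquad \xi=\frac1{\tau\,\ell\log\tau}.
\]
The function $\xi$ is even, tame and decreasing in $|x_3|$. We have $\int_0^t\xi\sim\log\ell(t)\to\infty$ as $t\to\infty$, whereas $\xi\ell^{-1/2}\in L^1(\R)$. With $\zeta$ as in the proof of Lemma \ref{lem:env}, let
\[
\Psi=\xi(x_3)\,x_2\,\zeta\Big(\frac{8\log\jp{x_h}}{\ell(x_3)}\Big),\qquad V=(\D_2\Psi,-\D_1\Psi,0).
\]
Then $V$ is divergence free and supported in $\jp{x_h}\le(\log\tau)^{1/4}$, and
\begin{equation}\label{core}
V=(\xi(x_3),0,0)\qquad\text{where }\jp{x_h}<(\log\tau)^{\frac18}.
\end{equation}
A horizontal derivative of order $k\ge1$ of the cut-off is $O(\ell^{-1}\jp{x_h}^{-k})$, and differentiation in $x_3$ gains a factor $\tau^{-1}$. Hence $|V|\lesssim\xi$ and, for $|\alpha|\ge1$,
\[
|\D^\alpha V|\le C_\alpha\,\xi\big(\ell^{-1}\jp{x_h}^{-1}+\tau^{-1}\big).
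\]
It follows that, for every $k$,
\[
\|V\|_{H^k_{1/2}}^2\le C_k\int\tau\,\xi^2(\log\tau)^{\frac12}dx_3\le C_k\int\frac{dx_3}{\tau(\log\tau)^{3/2}}<\infty .
\]
The integral of $\jp{x_h}^{-2}$ over a horizontal section of the support is $O(\ell)$. So for $|\alpha|\ge1$ we also have
\begin{equation}\label{gradV}
\|\D^\alpha V(\cdot,x_3)\|_{L^2(\R^2)}\le C_\alpha\,\xi\,\ell^{-\frac12}.
\end{equation}

\medskip\noindent\textbf{Step 2: Global existence.}
Let $z_\pm(0)=\varepsilon V$, and use Lemma \ref{lem:env} with $t_0=0$ and the choice \eqref{rhob}. By \eqref{gradV} and $V^3=0$, we have $\|a_\pm\|_1\lesssim\varepsilon$. Then \eqref{env} and \eqref{A} give
\[
\|A_\pm\|_1\lesssim\varepsilon+\|A_+\|_1\|A_-\|_1 .
\]
For small $\varepsilon$, continuity yields $\|A_\pm\|_1\lesssim\varepsilon$. Now $\|\nabla z_\pm\|_{H^2}\lesssim\|A_\pm\|_1$, and $\|z_\pm\|_2$ is conserved. So the solution is global and smooth, with $\|z_\pm(t)\|_{H^3}\lesssim\varepsilon$. We take $I=\R$ from now on.

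The data, and hence the solution, are invariant under the first two symmetries in \eqref{sym}. It therefore suffices to show that $f_+(t,x)\to0$ as $t\to+\infty$.

\medskip\noindent\textbf{Step 3: The characteristics.}
Let $Y_\pm(t;y)$ solve $\dot Y_\pm=\mp B_0+z_\mp(t,Y_\pm)$ with $Y_\pm(0;y)=y$. Each $Y_\pm(t;\cdot)$ is a diffeomorphism of $\R^3$. Along $Y_\pm$, the function $u_\pm$ is monotone with speed between $1$ and $3$, and the derivative of $u_\mp$ is $z_\mp^3=O(A_\mp(u_\pm))$. Therefore
\begin{equation}\label{drift}
|u_\mp(t,Y_\pm(t;y))-y_3|\le C\varepsilon\le1 .
\end{equation}
The derivative of $z_\pm$ along $Y_\pm$ is $-\nabla p$, and the right side of \eqref{gradp} is tame. Hence, by \eqref{drift} and \eqref{env},
\begin{equation}\label{lag}
|z_\pm(t,Y_\pm(t;y))-\varepsilon V(y)|\lesssim K*N_\pm(y_3)\lesssim A_\pm(y_3).
\end{equation}
In particular $|z_\mp|\lesssim(\xi+A_\mp)(u_\pm)$ everywhere. Integrating this along $Y_\pm$, we bound the horizontal displacement for $t\ge0$, uniformly in $y$:
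\begin{equation}\label{hor}
|(Y_\pm(t;y)-y)_h|\lesssim1+\int_0^{3t}\xi\lesssim\ell(t).
\end{equation}

\medskip\noindent\textbf{Step 4: The sideways drift.}
Let $y$ range over a bounded set, and define $y'=y'(t,y)$ by $Y_-(t;y')=Y_+(t;y)$. By \eqref{drift} and \eqref{hor},
\[
|y_3'-(y_3-2t)|\le2,\qquad |y_h'|\le|y_h|+C\ell(t).
\]
Since $\ell(t)=o((\log t)^{1/8})$, the point $y'$ lies in the region \eqref{core} for large $t$, uniformly in $y$. By \eqref{lag}, the first component of $Y_+$ then satisfies
\[
\dot Y_+^1(t;y)=z_-^1(t,Y_-(t;y'))\ge c\,\varepsilon\,\xi(y_3-2t)-CA_-(y_3-2t)
\]
with $c>0$. The time integral of the first term diverges, and that of the second converges. Thus $Y_+^1(t;y)\to+\infty$ uniformly on bounded sets.

Now fix $x$, and define $y(t)$ by $Y_+(t;y(t))=(x_h,x_3-t)$. By what we have just shown, $|y(t)|\to\infty$. Each function $y\mapsto z_+(t,Y_+(t;y))$ vanishes at infinity. These functions converge uniformly as $t\to+\infty$, because $\int\|\nabla p\|_\infty dt\lesssim\|N_+\|_1<\infty$. So their limit also vanishes at infinity, and
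\[
f_+(t,x)=z_+\big(t,Y_+(t;y(t))\big)\longrightarrow0 .
\]
This proves part (i). \qed

\subsection{Large amplitude}

Hill's spherical vortex is the field $U=B_0+H$, where
\[
H(x)=\begin{cases}\big(3|x|^2-\frac52\big)B_0-\frac32x_3\,x,&|x|\le1,\\[2pt] \frac12\nabla\big(x_3|x|^{-3}\big),&|x|\ge1.\end{cases}
\]
The two formulas agree on the unit sphere. The field $H$ is Lipschitz and divergence free, it lies in $H^1\cap L^2_\omega$ for $\omega<\frac32$, and $\|H\|_\infty=|H(0)|=\frac52$. We have $\curl U=\frac{15}2\,x\times B_0$ inside the ball and $\curl U=0$ outside. A direct computation gives
\[
(\curl U)\times U=\tfrac{45}8\nabla\big(|x_h|^2\max(1-|x|^2,0)\big).
\]
So $U\cdot\nabla U$ is a gradient, and it lies in $L^2$. For $|c|<1$, put
\[
z_\pm(t,x)=(\pm1-c)\,H(x-ctB_0).
\]
Then
\[
L_\mp z_\pm+z_\mp\cdot\nabla z_\pm=(c^2-1)(U\cdot\nabla U)(x-ctB_0),
\]
so $(z_+,z_-)$ solves \eqref{MHD}, and $\|z_+\|_\infty+\|z_-\|_\infty=5$. The profiles $f_\pm(t,x)=(\pm1-c)H(x-(c\pm1)tB_0)$ tend to zero pointwise as $|t|\to\infty$. This proves part (ii). \qed

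\end{document}
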